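\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Arbitrary functions in completely integrable natural Hamiltonian
systems of any dimension}\\[2ex]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
{\small\textbf{Abstract.} The functional freedom of completely integrable
potentials on an analytic Riemannian manifold is determined, in every dimension
and for polynomial first integrals of every degree. Near a generic point such a
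potential is the sum of St\"ackel terms, one for each variable of a partial
separation of the Hamilton-Jacobi equation, and an analytic potential depending
on finitely many parameters. The result is applied to Euclidean space and to
systems of particles on the line.}
\end{quote}

\section{Introduction}\label{sec:intro}

In a memoir of 1857, Bertrand \cite{Be} reversed the usual question of
mechanics: he prescribed the form of a first integral and asked for the forces
that admit it. For a natural Hamiltonian
\begin{equation}\label{eq:H}
 H=T+V=\tfrac12 g^{jk}(x)p_jp_k+V(x)
\end{equation}
with $n$ degrees of freedom, his problem may be put as follows.

\begin{quote}
\textit{For a given metric $g$, describe the potentials $V$ for which $H$ has
$n$ independent commuting first integrals that are polynomial in the momenta.}
\end{quote}

The classical answers concern quadratic integrals. Darboux \cite{Da} showed that
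in the Euclidean plane such an integral forces separation of variables. In any
dimension, St\"ackel \cite{St} found the orthogonally separable potentials
$V=\sum_a f_a(u^a)g^{aa}$, and Eisenhart \cite{Ei} characterized the separable
coordinates $u^a$ by means of Killing tensors (see \cite{BKM} for the recent
extension to the non-diagonal case). A distinctive feature of these potentials
is that the functions $f_a$ are arbitrary.

For integrals of higher degree no classification is known. The search begun by
Drach \cite{Dr} and surveyed by Hietarinta \cite{Hi} has produced many examples,
in which the non-separable part of the potential is analytic and contains only a
few constants. The same is true of the Toda and Calogero-Moser systems in higher
dimensions. The available classification theorems assume a special form of $V$
from the outset, for instance that it is a homogeneous polynomial
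\cite{NY,MP}. For an integral of general degree in the plane, Post and
Winternitz \cite{PW} wrote down the determining equations and a linear
compatibility condition on $V$, which by itself can have solutions containing
arbitrary functions. To our knowledge, these works leave open whether integrals
of high degree can support arbitrary functions that do not come from separation
of variables. The analogous phenomenon does occur for geodesic flows. Kiyohara
\cite{Ki} constructed smooth metrics on the two-sphere which depend on arbitrary
functions and have integrals of any degree, and Matveev \cite{Ma} proved that
they have no non-trivial integrals of lower degree. We answer the question for
potentials.

\begin{quote}
\textit{Let $g$ be real-analytic. Near a generic point, every smooth completely
integrable potential has the form
\[
 V=V_0+\sum_{a=1}^{r}f_a(u^a)\,g^{aa},\qquad 0\le r\le n,
\]
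where the variables $u^a$ separate in the Hamilton-Jacobi equation, the $f_a$
may be replaced by arbitrary functions, and $V_0$ is real-analytic. Once the
leading terms of the integrals are fixed, $V_0$ depends on finitely many
parameters.}
\end{quote}

The precise statement is theorem~\ref{thm:main}. It places no restriction on the
dimension or on the degrees of the integrals.

The case $n\ge3$ presents difficulties that have no counterpart on surfaces. A
system may separate in some variables and not in others, so that there is no
simple alternative between separability and rigidity. Moreover, a field of
characteristic directions need not be orthogonal to a family of hypersurfaces.
We first adjoin to the determining equations a canonical set of linear
constraints. We then show that the characteristic directions which survive are
real, mutually orthogonal and hypersurface orthogonal, and that each of them
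gives a separable variable. When the corresponding St\"ackel terms are
subtracted, a system of finite type remains.

In section~\ref{sec:KT} we normalize the integrals, and in
section~\ref{sec:char} we compute the characteristics of the determining
equations. The geometry of the surviving directions is the subject of
section~\ref{sec:web}, and their role in Hamilton-Jacobi theory that of
section~\ref{sec:hj}. The main theorem is proved in section~\ref{sec:main}.
Section~\ref{sec:app} contains the applications, and section~\ref{sec:conc}
discusses the hypotheses.

\section{Polynomial first integrals and Killing tensors}\label{sec:KT}

Throughout, $(M,g)$ is a connected real-analytic Riemannian manifold of
dimension $n\ge2$, and $V$ is of class $C^\infty$. We write $\ip{\cdot}{\cdot}$
for the inner product of covectors, extended complex bilinearly, and use the
bracket $\{F,G\}=F_{p_k}G_{x^k}-F_{x^k}G_{p_k}$. A \textit{polynomial} on
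$T^*M$ is a polynomial in the momenta with smooth coefficients. Its
\textit{leading term} is its homogeneous part of highest degree. A statement
holds \textit{generically} if it holds near each point of an open dense subset
of $M$.

\begin{definition}
The Hamiltonian \eqref{eq:H} is \textbf{completely integrable} if there are
pairwise commuting polynomials $F^1=H,F^2,\dots,F^n$ whose differentials are
linearly independent at some point of $T^*M$.
\end{definition}

The leading term of a first integral commutes with $T$, that is, it is a Killing
tensor. We recall the following consequence of the prolongation of the Killing
equation \cite{Th,Wo}.

\begin{proposition}\label{prop:killing}
On a connected Riemannian manifold, a Killing tensor of valence $k$ is
determined by its $k$-jet at any one point. In particular, these tensors form a
vector space whose dimension is bounded in terms of $k$ and the dimension of the
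manifold. They are analytic if the metric is analytic.
\end{proposition}

We need integrals whose leading terms are independent as functions of the
momenta. The next proposition is a version of Ziglin's lemma \cite{Zi}. We prove
it by a dimension count of the kind introduced by Siegel; compare the algebraic
dependence theorem for polynomial integrals in \cite{Ma}.

\begin{proposition}\label{prop:ziglin}
If $H$ is completely integrable, then the integrals $F^1=H,F^2,\dots,F^n$ can be
chosen so that their leading terms $P^1=T,P^2,\dots,P^n$ satisfy
\begin{equation}\label{eq:J}
 J(x,p):=\det\bigl(\partial P^i/\partial p_k\bigr)\not\equiv0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the algebra generated by the given integrals, and let
$\mathcal A_k$ be its subspace of elements of degree at most $k$ in the momenta.
The generators are algebraically independent, so $\dim\mathcal A_k\ge ck^n$ for
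some $c>0$. Let $\mathcal B_k$ be the span of the leading terms of the elements
of $\mathcal A_k$. Then $\dim\mathcal B_k=\dim\mathcal A_k$.

Let $\rho$ be the largest number of leading terms whose differentials are
independent at some point $\zeta\in T^*M$. We may take $\zeta$ off the zero
section and choose such terms $P^1,\dots,P^\rho$ with $P^1=T$. Near $\zeta$,
every $Q\in\mathcal B_k$ is a smooth function of $P^1,\dots,P^\rho$. Suppose
that the Taylor polynomial of order $2k$ of this function vanishes. Then the
$2k$-jet of $Q$ at $\zeta$ vanishes. Since $Q$ has degree at most $k$ in $p$,
the $k$-jets of all its coefficients vanish at the base point of $\zeta$, and
$Q=0$ by proposition~\ref{prop:killing}. Hence
$\dim\mathcal B_k\le\binom{2k+\rho}{\rho}$, which gives $\rho\ge n$. The leading
terms commute, so $\rho=n$. We take as new integrals $H$ and elements of
$\mathcal A$ with leading terms $P^2,\dots,P^n$.

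Along the geodesic with initial covector $\zeta$, the vectors
$\partial P^i/\partial p$ are Jacobi fields spanning a Lagrangian space of
dimension $n$. Choose a basis $Y_1,\dots,Y_n$ of this space such that
$Y_1,\dots,Y_m$ vanish at $t=0$ and $Y_{m+1}(0),\dots,Y_n(0)$ are independent.
The vectors $Y_1'(0),\dots,Y_m'(0)$ are independent. By the Lagrangian property
they are orthogonal to $Y_{m+1}(0),\dots,Y_n(0)$. Thus
$\det(Y_1,\dots,Y_n)=c't^m+O(t^{m+1})$ with $c'\ne0$, and \eqref{eq:J} follows.
\end{proof}

We fix such integrals and write $F=(F^1,\dots,F^n)$, $P=(P^1,\dots,P^n)$ and
$d_i=\deg P^i$. Since $J$ is analytic, we may discard the nowhere dense set of
points $x$ with $J(x,\cdot)\equiv0$. At every remaining point the polynomial
$\det(\partial F^i/\partial p_k)$ is non-zero, because its leading term is
$J(x,\cdot)$.

\section{Characteristics of the determining equations}\label{sec:char}

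We regard $g$ and $P$ as given. The unknowns are $V$ and the coefficients of the
lower terms of $F^2,\dots,F^n$. They satisfy the determining equations
\begin{equation}\label{eq:det}
 \{H,F^i\}=0,\qquad i=2,\dots,n,
\end{equation}
which form a quasilinear system of first order with analytic coefficients. For a
complex covector $\xi\ne0$ put
\[
 \partial_\xi=\xi_k\frac{\partial}{\partial p_k},\qquad
 D_\xi G=\frac{\partial_\xi G}{\ip{\xi}{p}} .
\]
The operator $D_\xi$ depends only on the line spanned by $\xi$, acts on tuples
componentwise, and satisfies $D_\xi H=1$. We say that $D_\xi G$ is
\textit{defined} if it is a polynomial in $p$.

A variation of the unknowns has the form
$\delta F=(\delta V,\delta F^2,\dots,\delta F^n)$. It lies in the kernel of the
symbol of \eqref{eq:det} at $\xi$ exactly when
\begin{equation}\label{eq:symbol}
 \ip{\xi}{p}\,\delta F^i=\delta V\,\partial_\xi F^i,\qquad i=2,\dots,n.
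\end{equation}
If $\delta V=0$, then $\delta F=0$. If $\delta V\ne0$, then $D_\xi F$ is defined
and
\begin{equation}\label{eq:kernel}
 \delta F=\delta V\,D_\xi F .
\end{equation}
In the latter case $\partial_\xi P$ vanishes on the hyperplane
$\ip{\xi}{p}=0$, so that $\ip{\xi}{p}$ divides $J(x,\cdot)$. Thus there are only
finitely many characteristic directions at each point, and the candidates are
determined by $P$ alone.

The linear factors of a polynomial depend semialgebraically on its coefficients.
The space of coefficients therefore splits into finitely many locally closed
analytic submanifolds, on each of which the number of factors is constant and
the factors are locally analytic \cite{BCR}. It follows that, generically, the
distinct linear factors of $J(x,\cdot)$ are $\ip{\xi_k(x)}{p}$, $k=1,\dots,m$,
with analytic complex covector fields $\xi_k$. We write $D_k=D_{\xi_k}$.

Some of these candidates are removed by differential consequences of
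\eqref{eq:det}. To find them, let $\cP$ be the complex vector bundle whose fibre
at $x$ consists of the $n$-tuples of polynomials on $T_x^*M$ of degrees at most
$d_1,\dots,d_n$. For an analytic subbundle $\cS\subset\cP$ put
\begin{equation}\label{eq:Sk}
 \cS^{(k)}=\{G\in\cS : D_kG\text{ is defined and belongs to }\cS\}.
\end{equation}
This is isomorphic to the kernel of the analytic bundle map
$(G,G')\mapsto\partial_{\xi_k}G-\ip{\xi_k}{p}G'$ on $\cS\oplus\cS$, so it is
generically an analytic subbundle. Start from $\cP$ and apply the operations
\eqref{eq:Sk} in all possible orders. Each operation either fixes a bundle or
lowers its rank. Hence we obtain, generically, a finite family $\fF$ of analytic
subbundles which is closed under these operations. It depends only on $g$ and
$P$.

For each $\cS\in\fF$ the set $\{x:F(x)\in\cS_x\}$ is closed, so its boundary is
nowhere dense. We remove these boundaries and work on a small connected open set
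$U$ in what remains. Each member of $\fF$ then contains $F$ at all points of $U$
or at none. We fix a minimal $\cS\in\fF$ containing $F$.

\begin{definition}
The direction $\xi_k$ is \textbf{free} if $\cS^{(k)}=\cS$.
\end{definition}

We now adjoin to \eqref{eq:det} the constraint
\begin{equation}\label{eq:constraint}
 F(x)\in\cS_x ,
\end{equation}
a system of order zero with analytic coefficients, whose symbol requires
$\delta F\in\cS_x$.

\begin{proposition}\label{prop:char}
Let $x\in U$. If the symbols of \eqref{eq:det} and \eqref{eq:constraint},
evaluated at $(x,F(x))$ and at a complex covector $\xi\ne0$, have a common
non-zero kernel vector $\delta F$, then $\delta V\ne0$ and $\xi$ is a multiple
of a free $\xi_k(x)$.
\end{proposition}

\begin{proof}
We have seen that $\delta V\ne0$ and that $\xi$ is a multiple of some
$\xi_k(x)$. By \eqref{eq:kernel}, $D_kF(x)\in\cS_x$, that is,
$F(x)\in\cS_x^{(k)}$. Then $\cS^{(k)}$ contains $F$ throughout $U$, and
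$\cS^{(k)}=\cS$ by minimality.
\end{proof}

\section{Free directions and orthogonal webs}\label{sec:web}

Let $\xi_1,\dots,\xi_r$ be the free directions. For $a\le r$ the operator $D_a$
maps $\cS$ to itself, so all the iterates $D_a^jG$ are defined for $G\in\cS$.
Since $D_a$ is homogeneous of degree $-2$, the same holds for the leading terms
$P$. If $\ip{\xi}{\xi}\ne0$, we denote by $\sigma_\xi$ the reflection in the
hyperplane $\ip{\xi}{p}=0$.

\begin{proposition}\label{prop:real}
The free directions are real and mutually orthogonal, and every element of $\cS$
is invariant under each of the reflections $\sigma_{\xi_a}$.
\end{proposition}

\begin{proof}
We argue at a fixed point $x$. Let $\xi$ be free, and suppose first that
$\ip{\xi}{\xi}=0$. In suitable real orthonormal coordinates, and after scaling,
$\ip{\xi}{p}=z=p_1+\mathrm ip_2$ and $D_\xi=2z^{-1}\partial/\partial\bar z$. As
all the $D_\xi^jP$ are polynomials, every monomial $z^\alpha\bar z^\beta$ that
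occurs in $P$ has $\alpha\ge\beta$. Since $P$ is real, $\alpha=\beta$. Thus $P$
depends only on $p_1^2+p_2^2,p_3,\dots,p_n$, which contradicts
$J(x,\cdot)\not\equiv0$.

We may therefore assume $\ip{\xi}{\xi}=1$. In complex orthonormal coordinates
with $p_1=\ip{\xi}{p}$ we have $D_\xi=p_1^{-1}\partial/\partial p_1$. All the
iterates $D_\xi^jG$ are polynomials exactly when $G$ is even in $p_1$. Hence
every element of $\cS$ is invariant under $\sigma_\xi$, and so is $P$. Being
real, $P$ is also invariant under $\sigma_{\bar\xi}$.

The linear maps that preserve $P$ form a finite group. Indeed, the map
$P:\mathbb C^n\to\mathbb C^n$ has finite generic fibres, so we may choose a
basis of vectors that lie in finite fibres. If $\operatorname{Im}\xi\ne0$, then
$c=\ip{\xi}{\bar\xi}=1+2|\operatorname{Im}\xi|^2>1$. On the plane spanned by
$\xi$ and $\bar\xi$ the product $\sigma_\xi\sigma_{\bar\xi}$ has trace
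$4c^2-2>2$, and therefore has infinite order. This contradiction shows that
$\xi$ is real.

Finally let $a\ne b$. Both $F$ and $D_aF$ lie in $\cS$, so both are invariant
under $\sigma_{\xi_b}$. The rational vector field $D_a$ on $T_x^*M$ and its
image under $\sigma_{\xi_b}$ therefore agree on $F^1,\dots,F^n$. These functions
have non-zero Jacobian, so the two vector fields coincide. Comparing their
polar hyperplanes gives $\sigma_{\xi_b}\xi_a=\pm\xi_a$. As $\xi_a$ and $\xi_b$
are not parallel, they are orthogonal.
\end{proof}

From now on the $\xi_a$ are real analytic unit covector fields. The next step is
the first to use the commutativity of $F^2,\dots,F^n$ among themselves on $U$.

\begin{proposition}\label{prop:normal}
Each free direction is hypersurface orthogonal: $\xi_a\wedge\rmd\xi_a=0$.
\end{proposition}

\begin{proof}
Choose an orthonormal frame $e_1,\dots,e_n$ with $e_1$ dual to $\xi_a$, and
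write $[e_\alpha,e_\beta]=c_{\alpha\beta}^\gamma e_\gamma$,
$p_\alpha=p(e_\alpha)$ and $\partial_\alpha=\partial/\partial p_\alpha$. With
$e_\alpha$ acting on the coefficients of a polynomial,
\[
 \{A,B\}=\partial_\alpha A\;e_\alpha B-\partial_\alpha B\;e_\alpha A
 +c_{\alpha\beta}^\gamma\,p_\gamma\,\partial_\alpha A\,\partial_\beta B .
\]
Fix $(x,p)$ with $p_1\ne0$ and $\det(\partial_\alpha F^i)\ne0$. There are linear
combinations $A$, $B$ of the $F^i$, with constant coefficients, such that
$\partial_1A=\partial_1B=0$ at $(x,p)$, while $\partial_\mu A$ and
$\partial_\mu B$, $\mu\ge2$, take any prescribed values there. The functions $A$
and $B$ commute and are even in $p_1$. Subtracting the values of $\{A,B\}$ at
$p$ and at $\sigma_{\xi_a}p$, we obtain
\[
 2p_1\sum_{\mu,\nu\ge2}c_{\mu\nu}^1\,\partial_\mu A\,\partial_\nu B=0 .
\]
Hence $c_{\mu\nu}^1=0$ for $\mu,\nu\ge2$, which is the Frobenius condition.
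\end{proof}

After shrinking $U$ we obtain analytic functions $u^1,\dots,u^r$ such that
$\rmd u^a$ is a non-zero multiple of $\xi_a$. Their level sets form $r$ mutually
orthogonal foliations. We put
\[
 g^{aa}=|\nabla u^a|^2,\qquad X_a=\nabla u^a/g^{aa},
\]
so that $X_au^b=\delta_a^b$.

\section{Hamilton-Jacobi theory and partial separation}\label{sec:hj}

We call a real section of $\cS$ \textit{admissible} if its components commute,
its leading terms are $P$, and its first component has the form \eqref{eq:H} for
some potential. The results of this section hold for every admissible section,
which we continue to denote by $F$, with potential $V$.

Fix one of the functions $u=u^a$. Complete it to analytic coordinates $(u,y)$ on
a box, with the $n-1$ coordinates $y^\mu$ constant along $X_a$. Then
$X_a=\partial/\partial u$, and $\sigma_{\xi_a}$ changes the sign of $p_u$ and
fixes $p_y$. By proposition~\ref{prop:real}, the $F^i$ are polynomials in $p_y$
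and $w=\frac12p_u^2$. In particular,
\[
 H=g^{aa}w+H',\qquad H'=\tfrac12g^{\mu\nu}p_\mu p_\nu+V .
\]
Write $\{\cdot,\cdot\}_y$ for the bracket in $(y,p_y)$. The equation
$\{F^i,F^j\}=0$ splits into its odd and even parts in $p_u$:
\begin{equation}\label{eq:split}
 F^i_wF^j_u-F^i_uF^j_w=0,\qquad \{F^i,F^j\}_y=0 .
\end{equation}
These are polynomial identities in $w$, so they hold for all real $w$.

\begin{proposition}\label{prop:shift}
For every smooth function $\varphi$ of one variable, the substitution
$w\mapsto w+\varphi(u^a)$ takes $F$ to an admissible section with potential
$V+\varphi(u^a)g^{aa}$.
\end{proposition}

\begin{proof}
The substitution replaces $F^i_u$ by $F^i_u+\varphi'F^i_w$, so it preserves
\eqref{eq:split}. It does not change the leading terms. Since
$\partial/\partial w=g^{aa}D_a$, the new section is the finite sum
$\exp(\varphi g^{aa}D_a)F$, which lies in $\cS$.
\end{proof}

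To exhibit the separation of variables, we eliminate $w$ in favour of the
energy. Put
\[
 K(u,E)=\frac{H'-E}{g^{aa}},\qquad\text{so that}\qquad
 H-E=g^{aa}\bigl(w+K(u,E)\bigr).
\]
We regard $K(u,E)$ as a function of $(y,p_y)$ depending on the parameters $u$
and $E$.

\begin{proposition}\label{prop:K}
There are functions $\Phi^2,\dots,\Phi^n$, independent of $u$, such that
$F^i=\Phi^i(H,y,p_y)$. Moreover,
\begin{equation}\label{eq:KK}
 \{K(u,E),K(u',E)\}_y=0\qquad\text{for all }u,u',E .
\end{equation}
For each $u_0$, the function $I=K(u_0,H)$ is a first integral of $H$ of degree
two, whose leading term equals $-\frac12p_u^2$ along the hypersurface $u=u_0$.
\end{proposition}

\begin{proof}
Let $\Phi^i$ be the result of substituting $w=-K(u,E)$ in $F^i$. On $H=E$ we
have $H_w=g^{aa}$ and $H_u=g^{aa}K_u$. The first equation \eqref{eq:split}, for
the pair $H,F^i$, thus gives $\Phi^i_u=F^i_u-K_uF^i_w=0$.

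The second equation for the same pair gives $\{K(u,E),\Phi^i\}_y=0$, with $E$
held fixed. For the pair $F^i,F^j$ it then gives $\{\Phi^i,\Phi^j\}_y=0$.
Furthermore,
\begin{equation}\label{eq:jac}
 \det\frac{\partial(F^1,\dots,F^n)}{\partial(p_u,p_y)}
 =p_u\,g^{aa}\det\frac{\partial(\Phi^2,\dots,\Phi^n)}{\partial p_y},
\end{equation}
so the last determinant is non-zero on a dense set of points $(E,y,p_y)$. At
these points the Hamiltonian vector fields of the $\Phi^i$ span a Lagrangian
subspace. It contains the Hamiltonian vector field of every $K(u,E)$. This
proves \eqref{eq:KK} on a dense set, and hence everywhere.

The function $I$ depends on $(u,p_u)$ only through $H$. Therefore $\{H,I\}$
equals $g^{aa}\{K(u,E),K(u_0,E)\}_y$ at $E=H$, which vanishes. Finally, $I=-w$
when $u=u_0$.
\end{proof}

Near a point of $T^*U$ where the determinant \eqref{eq:jac} is non-zero, the
equations $F^i=c^i$ define a complete integral $W(x;c)$ of the Hamilton-Jacobi
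equation, with $p=\rmd W$. The equations $\Phi^i(c^1,y,p_y)=c^i$ determine $p_y$
as a function of $y$ and $c$ alone. Hence $W_{uy}=0$, so $X_aW$ depends only on
$u^a$ and $c$.

This holds for every $a$, and consequently $[X_a,X_b]W=0$. As $\rmd W$ may be
any covector in a dense set, the fields $X_a$ commute. We can therefore choose
analytic coordinates $(u^1,\dots,u^r,y^{r+1},\dots,y^n)$ in which
$X_a=\partial/\partial u^a$ for all $a$. In these coordinates
\begin{equation}\label{eq:sep}
 g^{ab}=0\ \ (a\ne b),\qquad g^{a\mu}=0,\qquad
 W=\sum_{a=1}^rW_a(u^a;c)+W_0(y;c).
\end{equation}

We next show that the St\"ackel term $\varphi(u^a)g^{aa}$ accounts for all the
freedom in the direction $\xi_a$.

\begin{proposition}\label{prop:L}
Generically, for each $a$ there is a monic linear ordinary differential operator
$L_a$ in $\partial/\partial u^a$, with coefficients analytic in $u^a$, such that
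\begin{itemize}
\item[(i)] for every admissible section, $L_a(V/g^{aa})$ is a function of $u^a$
alone;
\item[(ii)] $L_a(g^{bb}/g^{aa})=0$ for $b\ne a$.
\end{itemize}
The operator depends only on $g$ and $u^a$. Its order is positive and is bounded
in terms of $n$.
\end{proposition}

\begin{proof}
Return to the coordinates $(u,y)$ adapted to $u=u^a$, and write
$K(u,0)=Q(u)+V/g^{aa}$, where $Q(u)$ is a positive definite quadratic form in
$p_y$. The cubic terms of \eqref{eq:KK} show that each $Q(u)$ is a Killing
tensor of the metric defined by $Q(u_0)$. By proposition~\ref{prop:killing}, the
$Q(u)$ span a space of finite dimension $s\ge1$, bounded in terms of $n$.
Expanding in a basis $Q_1,\dots,Q_s$ of this space, we have
$Q(u)=\sum_jc_j(u)Q_j$ with linearly independent analytic functions $c_j$. Their
Wronskian has only isolated zeros. Away from these, let $L_a$ be the monic
operator of order $s$ which annihilates all the $c_j$.

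Applying $L_a$ to \eqref{eq:KK} with $E=0$ and $u'=u_0$, we obtain
\[
 \{L_a(V/g^{aa}),K(u_0,0)\}_y=0 .
\]
The first argument does not contain the momenta, and $Q(u_0)$ is non-degenerate.
Hence $L_a(V/g^{aa})$ is independent of $y$, which proves (i).

By proposition~\ref{prop:shift}, (i) also applies to $V+\varphi(u^b)g^{bb}$.
Since $X_au^b=0$, it follows that $\varphi(u^b)L_a(g^{bb}/g^{aa})$ is a function
of $u^a$ alone, for every $\varphi$. Taking $\varphi=1$ and $\varphi=u^b$ gives
(ii).
\end{proof}

\section{Structure of completely integrable potentials}\label{sec:main}

We need the standard criterion for a system to be of finite type \cite{Sp}, in
the following form.

\begin{proposition}\label{prop:finite}
Let $z(x)\in\mathbb R^q$ be a smooth solution of finitely many differential
equations, possibly of different orders, which are analytic in $x$ and
polynomial in $z$ and its derivatives. Suppose that each equation is linear in
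its derivatives of highest order, with coefficients depending only on $(x,z)$.
Suppose also that at $(x_0,z(x_0))$ the symbols have no common non-zero kernel
vector, for any complex $\xi\ne0$. Then $z$ is analytic near $x_0$, and among
the solutions of these equations its germ is determined by its $(N-1)$-jet at
$x_0$. The integer $N$ depends only on $n$, $q$ and the number and orders of the
equations.
\end{proposition}

\begin{proof}
The rows of the symbols generate a graded submodule of $\mathbb C[\xi]^q$. By
hypothesis the quotient is supported at $\xi=0$. By the Nullstellensatz it
vanishes in some degree $N$, which we take larger than all the orders. Vanishing
in degree $N$ is a Zariski open condition on the coefficients of the symbols,
and these open sets increase with $N$. They stabilize by the Noetherian
property, so $N$ can be chosen uniformly.

Differentiate each equation up to order $N$. This gives a linear system for the
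derivatives of $z$ of order $N$, whose matrix $A(x,z)$ is injective near
$(x_0,z(x_0))$. Multiplying by $(A^tA)^{-1}A^t$, we obtain
\[
 \partial^\alpha z=\Psi_\alpha\bigl(x,(\partial^\beta z)_{|\beta|<N}\bigr),
 \qquad|\alpha|=N,
\]
with analytic $\Psi_\alpha$. Along each segment $x_0+tv$, $0\le t\le1$, the
$(N-1)$-jet of $z$ thus satisfies an analytic system of ordinary differential
equations with parameter $v$. For small $v$ its value at $t=1$ is determined by
the initial jet and is analytic in $v$.
\end{proof}

Let $F$ again be the tuple fixed in section~\ref{sec:KT}, and let $x_0\in U$ be
a point near which the operators $L_a$ are defined. Such points form an open
dense subset of $M$. By proposition~\ref{prop:L}(i), we can define smooth
functions $f_a(u^a)$ by the ordinary differential equations
\[
 L_af_a=L_a(V/g^{aa}),
\]
with zero initial data at $u^a(x_0)$. Applying proposition~\ref{prop:shift}
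successively with $\varphi=-f_a$, $a=1,\dots,r$, we obtain an admissible section
$F_0$ with potential
\[
 V_0=V-\sum_{a=1}^rf_a(u^a)g^{aa}.
\]
By proposition~\ref{prop:L}(ii),
\begin{equation}\label{eq:gauge}
 L_a(V_0/g^{aa})=0,\qquad a=1,\dots,r .
\end{equation}
All the $f_a$ vanish at $x_0$, so $F_0(x_0)=F(x_0)$.

The section $F_0$ satisfies \eqref{eq:det}, \eqref{eq:constraint} and
\eqref{eq:gauge}. This system has analytic coefficients and is built from $g$,
$P$ and $\cS$ alone. Suppose that its symbols at $(x_0,F_0(x_0))$ have a common
kernel vector $\delta F\ne0$ for some complex $\xi\ne0$. Because
$F_0(x_0)=F(x_0)$, proposition~\ref{prop:char} applies. It shows that
$\delta V\ne0$ and that $\xi$ is a multiple of some $\rmd u^a$. But the symbol
of the $a$-th equation \eqref{eq:gauge} takes $\delta F$ to
$\xi(X_a)^s\,\delta V/g^{aa}\ne0$, where $s$ is the order of $L_a$. This is a
contradiction, so proposition~\ref{prop:finite} applies to $F_0$. Together with
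the results of section~\ref{sec:hj}, this establishes our main result.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a connected real-analytic Riemannian manifold of dimension
$n\ge2$, and let $V$ be a smooth potential for which $H=T+V$ is completely
integrable. Choose the integrals as in proposition~\ref{prop:ziglin}, with
leading terms $P$ of degrees at most $d$. Then near each point $x_0$ of an open
dense subset of $M$ there are analytic coordinates
$(u^1,\dots,u^r,y^{r+1},\dots,y^n)$, $0\le r\le n$, with the following
properties.
\begin{itemize}
\item[(i)] The potential has the form
\begin{equation}\label{eq:main}
 V=V_0+\sum_{a=1}^rf_a(u^a)\,g^{aa},
\end{equation}
where the $f_a$ are smooth and $V_0$ is real-analytic.
\item[(ii)] The variables $u^a$ separate orthogonally in the Hamilton-Jacobi
equation, in the sense of \eqref{eq:sep}. Each of them yields a quadratic first
integral independent of $H$. If the $f_a$ are replaced by arbitrary smooth
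functions, the system remains completely integrable, with the same leading terms
$P$.
\item[(iii)] The Hamiltonian $T+V_0$ has commuting analytic integrals $F_0$ with
leading terms $P$. The germ of $F_0$, and hence that of $V_0$, is determined by
the choice of one element $\cS$ of the finite set $\fF$ and by the $(N-1)$-jet
of the coefficients of $F_0$ at $x_0$. Here $\fF$ depends only on $g$ and $P$,
and $N$ only on $n$ and $d$.
\end{itemize}
\end{theorem}

We record the two extreme cases.

\begin{corollary}\label{cor:extreme}
If $H$ has no quadratic integral independent of $H$ over any open subset of $M$,
then $V$ is analytic on an open dense set, and its germs there belong to the
finite-parameter families of theorem~\ref{thm:main}(iii). If, on the other hand,
$r\ge n-1$ near some point, then $H$ is orthogonally separable there in the
sense of St\"ackel.
\end{corollary}

\begin{proof}
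In the first case $r=0$ by (ii). In the second case there is at most one
coordinate $y$, so \eqref{eq:sep} is a complete separation in orthogonal
coordinates.
\end{proof}

\section{Application: Euclidean space and particles on the line}\label{sec:app}

In Euclidean space the Killing tensors of valence at most $d$ form a
finite-dimensional space, so the leading terms add only finitely many
parameters. The hypersurfaces that carry the arbitrary functions are as special
as in Eisenhart's theory of quadratic integrals. We show this by the argument
which Arnold and Tabachnikov \cite{AT} used for the Joachimsthal integral.

\begin{proposition}\label{prop:quadrics}
If $M$ is an open subset of Euclidean space, then the level hypersurfaces of the
functions $u^a$ in theorem~\ref{thm:main} are pieces of quadrics or hyperplanes.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a small connected piece of a level hypersurface, and let $\nu$
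be the normal field $X_a$ along it. By proposition~\ref{prop:K}, there is a
Killing tensor equal to $\nu\otimes\nu$ along $\Sigma$. Its value on the
velocity is constant along straight lines, so
$(\nu(x)\cdot(x'-x))^2=(\nu(x')\cdot(x-x'))^2$ for $x,x'\in\Sigma$. Put
$\hat x=(x,1)$ and $\hat\nu(x)=(\nu(x),-\nu(x)\cdot x)$. By analyticity there is
a fixed sign $\varepsilon$ such that
\[
 \hat\nu(x)\cdot\hat x'=\varepsilon\,\hat\nu(x')\cdot\hat x .
\]
Suppose that $\Sigma$ is not contained in a hyperplane. Then the vectors
$\hat x'$ span $\mathbb R^{n+1}$, so $\hat\nu(x)=S\hat x$ for a constant matrix
$S\ne0$ with $S^t=\varepsilon S$. If $\varepsilon=-1$, the second fundamental
form of $\Sigma$ vanishes, contrary to our assumption. If $\varepsilon=1$, then
$\Sigma$ lies on the quadric $\hat x\cdot S\hat x=\hat\nu(x)\cdot\hat x=0$.
\end{proof}

Consider now $n\ge3$ particles of unit mass on the line, with
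\begin{equation}\label{eq:pair}
 V=\sum_{i<j}v(x^i-x^j),\qquad x^1>x^2>\dots>x^n,
\end{equation}
where $v$ is smooth on $(0,\infty)$. The Calogero-Moser potential $v(t)=t^{-2}$
is completely integrable \cite{Mo}. It remains so after the addition of any
function of $x^1+\dots+x^n$, which gives an example with both kinds of term in
\eqref{eq:main}. The pair potential itself has no such freedom, whatever the
form of the integrals.

\begin{proposition}\label{prop:pair}
If the potential \eqref{eq:pair} is completely integrable, then $v$ is analytic
on an open dense subset of $(0,\infty)$.
\end{proposition}

\begin{proof}
Otherwise $v$ is nowhere analytic on some interval $\Delta$. Apply
theorem~\ref{thm:main} near a point at which $x^1-x^2$ and $x^2-x^3$ lie in
$\Delta$. We use three standard properties of the analytic wave front set
\cite[\S\S8.4--8.5]{Ho}. It projects onto the set of points of non-analyticity,
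it is not enlarged by analytic differential operators, and for a function of an
analytic submersion $u$ it contains only multiples of $\rmd u$.

Comparing $\partial_1\partial_2V=-v''(x^1-x^2)$ with \eqref{eq:main}, we find
that at each point $\rmd(x^1-x^2)$ is parallel to one of the $\rmd u^a$. On a
smaller open set the index $a$ is the same at all points, and we may take
$u=x^1-x^2$ and $y=(x^1+x^2,x^3,\dots,x^n)$. The metric is constant in these
coordinates, so $K(u,0)-K(u_0,0)$ does not contain the momenta. By
\eqref{eq:KK} it is independent of $y$. Hence
$(\partial_1-\partial_2)\partial_3V=0$, that is, $v''(x^1-x^3)=v''(x^2-x^3)$.
The two arguments vary independently, so $v''$ is constant on a subinterval of
$\Delta$. This is a contradiction.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that, on an analytic Riemannian manifold of any dimension,
separation of variables is the only source of arbitrary functions in completely
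integrable potentials. Integrals of high degree contribute, near a generic
point, only the analytic finite-parameter term $V_0$. The theorem is local, and
it does not enumerate the potentials $V_0$. It reduces their determination, for
given leading terms, to finitely many systems of finite type.

Positive definiteness cannot be dropped. The Hamiltonian $p_1p_2+f(x^1)$
commutes with $p_2$ for every $f$, although $x^1$ has null gradient and gives no
term of the form \eqref{eq:main}. Complete integrability is used to make the set
of characteristic directions finite and to prove that the free ones are
hypersurface orthogonal. For $n\ge3$ it would be interesting to describe the
functional freedom of potentials with fewer than $n$ integrals, where functions
of several variables appear. The corresponding question for commuting
differential operators is also not treated here.

\end{document}
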